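\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Mb}{\overline{\mathcal M}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Conjecture $\cO$ via chains of lines]{Conjecture $\cO$ for the odd
symplectic Grassmannian via chains of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Mihalcea and Shifler proved that the odd-symplectic Grassmannian
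$\IG(k,2n+1)$ satisfies Property $\cO$ of Galkin, Golyshev and Iritani. Their
proof rests on a quantum Chevalley formula. We give a short proof which uses no
multiplication rule, classical or quantum, and no combinatorics of partitions.
The hypotheses of the Perron--Frobenius theorem are deduced from elementary
linear algebra about the lines in $\IG(k,2n+1)$.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Let $n\ge1$ and $1\le k\le n+1$, and equip $E:=\C^{2n+1}$ with a skew-symmetric
form $\omega$ whose kernel is a line $\langle\e\rangle$. The isotropic subspaces
of $E$ of dimension $k$ form the \emph{odd-symplectic Grassmannian}
$\IG:=\IG(k,2n+1)$. It is a Fano manifold of index $r:=2n+2-k$. The aim of this
note is to give a simple proof of Conjecture $\cO$ \cite[Conj.~3.1.2]{GGI} for
$\IG$.

Here is the statement. Setting $q=1$ in the small quantum product $\star$ gives
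an operator $\hat c_1(y):=(c_1(\IG)\star y)|_{q=1}$ on $H^*(\IG,\C)$. Let
$\delta_0$ be its spectral radius. \emph{Property $\cO$} consists of two
assertions.
\begin{enumerate}
\item The number $\delta_0$ is a simple root of the characteristic polynomial of
$\hat c_1$.
\item Every eigenvalue of $\hat c_1$ of modulus $\delta_0$ has the form
$\delta_0\zeta$ with $\zeta^r=1$.
\end{enumerate}

This property was introduced in \cite{GGI} as the hypothesis underlying Gamma
Conjecture I. It is now known to fail for some toric Fano manifolds
\cite{GHIKLS}. Cheong and Li \cite{ChLi} proved it for all homogeneous spaces
$G/P$ by means of the Perron--Frobenius theorem, following a remark of Ono
recorded in \cite{GGI}. The method requires a basis in which the matrix of
$\hat c_1$ is nonnegative and irreducible, together with a cycle of length $r$
in the associated graph.

For $\IG$, which is in general not homogeneous, Property $\cO$ is a theorem of
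Li, Mihalcea and Shifler \cite{LMS}. They start from the quantum Chevalley
formula of Mihalcea and Shifler \cite{MS}, whose proof takes a separate paper,
and they construct explicit chains of $(n-k)$-strict partitions. To our knowledge
this is the only proof in the literature. Bones, Fowler, Schneider and Shifler
\cite{BFSS} treat three further horospherical varieties in the same way, using
the Chevalley formulas of \cite{GPPS}, and they quote \cite{LMS} for $\IG$.

We keep the Perron--Frobenius framework, but we do not compute any entry of the
matrix. We let $\hat c_1$ act on classes of arbitrary subvarieties, and we keep
track only of inequalities between effective cycles. A dimension count shows that
$\hat c_1$ preserves effectivity. Its classical part leads from a subvariety $W$
to the subvarieties of $W$, and its quantum part then leads to the locus swept
out by the lines meeting $W$. The matrix is therefore irreducible because $\IG$
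is connected by chains of lines, and it has a cycle of length $r$ because $\IG$
is covered by lines. All values of $k$ are handled at once. Besides the
smoothness and the first Chern class of $\IG$, we quote only general facts about
Schubert cells, intersection products, virtual classes and nonnegative matrices.

Several ingredients have precedents. Lemma~\ref{lemma:lines}(d) is Buch's kernel
argument \cite{Buch}, and Lemma~\ref{lemma:basis} is based on Mihai's observation
\cite{Mihai} that $\IG$ is a Schubert variety. The loci $\Gamma(\Omega)$ below are
curve neighborhoods in the sense of \cite{BCMP}. That only lines contribute to
multiplication by a divisor on $\IG$ was proved in \cite{MS}, also by bounding
dimensions of curve neighborhoods, and the dimension of the space of lines is due
to Pech (see \cite{Pech,MS}). The link between the $r$-th quantum power of the
hyperplane class and the lines through a point appears in
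\cite[Prop.~3.1]{CMP}. What we need from these results is proved below. Our
contribution is to replace the Chevalley formula and the chains of partitions by
Theorem~\ref{thm:positive}.

\section{Preliminaries}\label{s:prelims}

The variety $\IG\subset\Gr(k,E)$ is smooth and irreducible, of dimension $N>0$.
If $h$ is the hyperplane class of the Pl\"ucker embedding, then
$H^2(\IG,\Z)=\Z h$ and $c_1(\IG)=rh$; see \cite{Mihai,MS}. Subvarieties are
understood to be closed and irreducible, and $p_1,p_2$ denote the projections of
$\IG\times\IG$.

The formula $\dist(V,V'):=k-\dim(V\cap V')$ defines a metric on $\IG$. Consider
the closed sets
\[
Z_d:=\{(V,V')\in\IG\times\IG:\ \dist(V,V')\le d\},\qquad Z:=Z_1 .
\]
For a closed subset $\Omega\subset\IG$ put
\[
Z_\Omega:=Z\cap(\Omega\times\IG),\qquad \Gamma(\Omega):=p_2(Z_\Omega).
\]
Then $\Gamma(\Omega)$ is closed and contains $\Omega$. We write $\Gamma^d$ for the
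$d$-th iterate of $\Gamma$.

\begin{lemma}\label{lemma:lines}
Let $V,V'\in\IG$.

(a) If $\dist(V,V')\le d$ then $V'\in\Gamma^d(V)$. In particular
$\Gamma^k(V)=\IG$.

(b) Some line in $\IG$ contains $V$ and $V'$ if and only if $(V,V')\in Z$.

(c) $\dim\Gamma(V)\le r-1$.

(d) If $V$ and $V'$ lie on the image of a genus $0$ stable map of degree $d$,
then $\dist(V,V')\le d$.
\end{lemma}

\begin{proof}
(a) Suppose $V\ne V'$ and pick $v\in V'\setminus V$. The space $V\cap v^\perp$
has codimension at most one in $V$ and contains $V\cap V'\subsetneq V$. So $V$
has a hyperplane $A$ with $V\cap V'\subset A\subset v^\perp$. Then
$V'':=A+\langle v\rangle$ is isotropic, $\dist(V,V'')=1$, and
$\dist(V'',V')<\dist(V,V')$. Now use induction on $d$.

(b) The lines in $\Gr(k,E)$ are the pencils $\{U:A\subset U\subset B\}$ with
$\dim A=k-1$ and $\dim B=k+1$. This gives the ``only if'' part. If
$\dist(V,V')=1$, take $A=V\cap V'$ and $B=V+V'$. Since $B\subset A^\perp$, the
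whole pencil lies in $\IG$. The case $V=V'$ follows, since by the proof of (a)
there is a point at distance $1$ from $V$.

(c) A point of $\Gamma(V)$ is given by a hyperplane $A\subset V$ and a point of
$\PP(A^\perp/A)$. The hyperplanes with $\e\notin A$ depend on at most $k-1$
parameters, and for them $\dim\PP(A^\perp/A)=r-k$. Those with $\e\in A$ depend on
at most $k-2$ parameters, and for them $\dim\PP(A^\perp/A)=r-k+1$. In both cases
the total is at most $r-1$.

(d) By the triangle inequality it is enough to consider a map $f:\PP^1\to\IG$.
The tautological bundle pulls back to a subbundle
$\bigoplus_{i=1}^k\cO(-a_i)\subset E\otimes\cO$, where $a_i\ge0$ and
$\sum a_i=d$. At least $k-d$ summands are trivial. They span a constant subspace
of $E$, which is contained in $f(t)$ for all $t$.
\end{proof}

Part (c) bounds the fibers of $p_1:Z\to\IG$. This gives the first inequality
below, and hence $\dim\Gamma^d(V)\le d(r-1)$. The second then follows from (a):
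\begin{equation}\label{E:dim}
\dim Z_\Omega\le\dim\Omega+r-1,\qquad \dim Z_d\le N+d(r-1).
\end{equation}

\subsection{The (quantum) cohomology ring}
A cohomology class on a projective manifold is \emph{effective} if it is a
nonnegative real combination of classes of subvarieties, of any dimensions. We
write $x\succeq y$ if $x-y$ is effective.

\begin{lemma}\label{lemma:basis}
There are subvarieties of $\IG$, one of which is $\IG$ itself, whose classes form
a basis of $H^*(\IG)$ in which every effective class has nonnegative coordinates.
\end{lemma}

\begin{proof}
Extend $\omega$ to a symplectic form on $\C^{2n+2}\supset E$, so that $\IG$ is
the locus $\{V\subset E\}$ in the homogeneous space $Y:=\IG(k,2n+2)$. The
stabilizer of the hyperplane $E$ in $\Sp_{2n+2}$ contains a Borel subgroup, so
$\IG$ is a union of Schubert cells of $Y$. The closures of these cells give a
basis of $H^*(\IG)$, which pushes forward to a part of the Schubert basis of $Y$.
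The coordinates of a subvariety are thus its intersection numbers in $Y$ with
opposite Schubert varieties. These are nonnegative by Kleiman's transversality
theorem \cite{Kleiman}.
\end{proof}

The space of stable maps $\Mb_d:=\Mb_{0,2}(\IG,d)$ has virtual dimension
$N+dr-1$. Let $\gamma_d$ be the push-forward of its virtual class under
$\ev=(\ev_1,\ev_2):\Mb_d\to\IG\times\IG$. By the definition of $\star$ and the
divisor axiom, the operator $\hat h:=\hat c_1/r$ is given by
\[
\hat h(y)=h\cdot y+\sum_{d\ge1}d\;p_{2*}(\gamma_d\cdot p_1^*y).
\]
We use one general fact about virtual classes. Every component of $\Mb_d$ has at
least the virtual dimension, and if equality holds for all components then the
virtual class is the fundamental class (\cite[Prop.~2]{Lee}; see also
\cite[\S1.2]{Perrin}).

\begin{prop}\label{prop:lines}
We have $\hat h(y)=h\cdot y+L(y)$, where $L(y):=p_{2*}(\gamma_1\cdot p_1^*y)$.
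For every subvariety $W\subset\IG$, the irreducible components of $Z_W$ have
dimension $\dim W+r-1$, and $\gamma_1\cdot p_1^*[W]$ is the sum of their classes
with positive integer multiplicities.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:lines}(d), $\ev$ maps $\Mb_d$ into $Z_d$. For $d\ge2$,
\eqref{E:dim} gives $\dim Z_d<N+dr-1$, so $\gamma_d=0$.

The points of $\Mb_1$ are the triples $(\ell,V,V')$ with $\ell\subset\IG$ a line
and $V,V'\in\ell$. By Lemma~\ref{lemma:lines}(b), $\ev(\Mb_1)=Z$. Moreover $\ev$
is injective on the dense open set $V\ne V'$. As $\dim Z\le N+r-1$, every
component of $\Mb_1$ has the virtual dimension. Hence $Z$ has pure dimension
$N+r-1$, and $\gamma_1$ is the sum of the classes of its components with positive
integer multiplicities. By \eqref{E:dim}, these components meet $W\times\IG$
properly in the smooth variety $\IG\times\IG$. The result follows, because the
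components of a proper intersection have the expected dimension and positive
multiplicity \cite[Prop.~7.1 and \S8.2]{Fulton}.
\end{proof}

\begin{defn}
For subvarieties $W,W'\subset\IG$ and $m\ge0$, write $W\xrightarrow{m}W'$ if
$\hat h^m[W]\succeq\varepsilon[W']$ for some $\varepsilon>0$. We say that $W$
\emph{leads to} $W'$ if this holds for some $m$.
\end{defn}

The following theorem is the heart of the proof.

\begin{thm}\label{thm:positive}
Let $W\subset\IG$ be a subvariety.

(a) The operator $\hat h$ preserves effective classes. Consequently the relation
``leads to'' is transitive.

(b) $W$ leads to each of its subvarieties.

(c) If $C$ is an irreducible component of $\Gamma(W)$, then $W\xrightarrow{m}C$
with $m=r+\dim W-\dim C$.
\end{thm}

\begin{proof}
(a) Push-forward preserves effective classes, and so does multiplication by a
base point free divisor class such as $h$ or $p_1^*h$. By
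Proposition~\ref{prop:lines} the same is true of $L$, and hence of $\hat h$. It
also follows that, for all $a\ge0$,
\begin{equation}\label{E:words}
\hat h^a[W]\succeq h^a\cdot[W],\qquad \hat h^{a+1}[W]\succeq L(h^a\cdot[W]).
\end{equation}

(b) By transitivity we may assume that the subvariety $W'\subset W$ has
codimension one. Some hypersurface, say of degree $s$, contains $W'$ but not $W$.
Then $s\,\hat h[W]\succeq s\,h\cdot[W]\succeq[W']$.

(c) Choose a component $Z'$ of $Z_W$ with $p_2(Z')=C$, and put
$a:=\dim Z'-\dim C$. By Proposition~\ref{prop:lines}, $a=m-1$. The general fiber
of $Z'\to C$ has dimension $a$, and $p_1$ embeds it in $\IG$. If $b>0$ is its
degree, then $p_{2*}(p_1^*h^a\cdot[Z'])=b[C]$. Now \eqref{E:words} and
Proposition~\ref{prop:lines} give
\[
\hat h^{m}[W]\ \succeq\ p_{2*}\big(p_1^*h^a\cdot\gamma_1\cdot p_1^*[W]\big)
\ \succeq\ p_{2*}\big(p_1^*h^a\cdot[Z']\big)\ =\ b[C].\qedhere
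\]
\end{proof}

\section{Conjecture $\cO$ for $\IG(k,2n+1)$}

We can now prove the theorem of \cite{LMS}.

\begin{thm}\label{mainthm}
For all $n\ge1$ and $1\le k\le n+1$, assertions (1) and (2) of
\S\ref{s:intro} hold for $\IG(k,2n+1)$.
\end{thm}

Let $M$ be the matrix of $\hat h$ in the basis of Lemma~\ref{lemma:basis}. It is
nonnegative by Theorem~\ref{thm:positive}(a). If $[W]$ and $[W']$ are basis
elements and $W\xrightarrow{m}W'$, then by Lemma~\ref{lemma:basis} the
$(W',W)$ entry of $M^m$ is positive.

\begin{lemma}\label{lemma:irred}
Every subvariety of $\IG$ leads to every other. Hence $M$ is irreducible, that
is, for each position $(i,j)$ some power of $M$ has a positive $(i,j)$ entry.
\end{lemma}

\begin{proof}
Fix a subvariety $W$ and a point $V\in W$. We show by induction on $d$ that $W$
leads to every subvariety of $\Gamma^d(V)$. For $d=0$ this is
Theorem~\ref{thm:positive}(b). A subvariety $W'$ of $\Gamma^{d+1}(V)$ lies in a
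component $C$ of $\Gamma(W_1)$, for some component $W_1$ of $\Gamma^d(V)$. Then
$W$ leads to $W_1$ by induction, $W_1$ leads to $C$ by
Theorem~\ref{thm:positive}(c), and $C$ leads to $W'$ by
Theorem~\ref{thm:positive}(b). Since $\Gamma^k(V)=\IG$ by
Lemma~\ref{lemma:lines}(a), the lemma follows.
\end{proof}

We recall the Perron--Frobenius theorem; see \cite[Ch.~2, Thms.~1.4 and
2.20]{BP} and \cite[Ch.~4, Thms.~3.2 and 3.3]{Minc}.

\begin{prop}\label{prop:PF}
Let $A$ be an irreducible nonnegative matrix of size at least $2$, with spectral
radius $\rho$. Let $p$ be the greatest common divisor of the integers $m\ge1$ for
which $A^m$ has a positive diagonal entry. Then $\rho$ is a simple root of the
characteristic polynomial of $A$, and the eigenvalues of modulus $\rho$ are the
numbers $\rho\zeta$ with $\zeta^p=1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Lemma~\ref{lemma:irred}, Proposition~\ref{prop:PF} applies to the matrix $rM$
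of $\hat c_1$. This proves (1). Theorem~\ref{thm:positive}(c) with $W=C=\IG$
gives $\IG\xrightarrow{r}\IG$, so $M^r$ has a positive diagonal entry. Therefore
$p$ divides $r$, which proves (2).
\end{proof}

\end{document}
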